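\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[round]{natbib}

\newcommand{\ball}{\operatorname{ball}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\origin}{\mathbf{o}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Expect}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb{P}\left[#1\right]}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{A Short Route from Poisson Lines to Geodesic Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kendall showed that fastest travel along a scale-invariant Poisson pattern of speed-marked lines makes \(\Reals^d\) into a random geodesic metric space. He also showed that in the plane the geodesics form a pre-SIRSN: they are almost surely unique, they have finite mean length, and they link an independent Poisson point process by a network of locally finite length. We give a short self-contained proof of this theorem. The metric comes from one recursive inequality for the diameters of cubes, uniqueness from concavity and a single short-cut, mean length from Gronwall's inequality, and network length from double counting. The last argument yields the full SIRSN property at no extra cost. A supplementary section recovers Kahn's extension to all dimensions.
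\end{abstract}

\begin{quotation}\noindent
\textsc{double counting}; \textsc{Mecke formula}; \textsc{\(\Pi\)-geodesic}; \textsc{Poisson line process}; \textsc{random metric space}; \textsc{SIRSN}
\end{quotation}

\section{Introduction}\label{sec:intro}

Scale-invariant random spatial networks were introduced by \citet{Aldous} as an idealization of route-finding on road maps; see also \citet{AldousGanesan}. We use the graded form of the axioms given by \citet{Kendall}.

\begin{defn}[SIRSN]\label{def:SIRSN}
A random assignment of routes to pairs of points of \(\Reals^d\) is a \emph{SIRSN} if it has the following properties.
\begin{enumerate}
\item\label{p:route} Two specified points are almost surely joined by exactly one route \(\mathcal R(x,y)=\mathcal R(y,x)\), a path of finite length.
\item\label{p:invariance} The joint law of the routes is equivariant under Euclidean similarities.
\item\label{p:mean} The route between two specified points has finite mean length.
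\item\label{p:local} For an independent stationary Poisson point process \(\Xi\), the union \(\mathcal N(\Xi)\) of the routes between its points almost surely has finite length in each compact set.
\item\label{p:weak} \(\mathcal N(\Xi)\) has finite mean length per unit volume.
\item\label{p:full} For an increasing family of such processes \(\Xi_\lambda\) of intensities \(\lambda>0\), the union over \(x,y\in\bigcup_\lambda\Xi_\lambda\) of the sets \(\mathcal R(x,y)\setminus(\ball(x,1)\cup\ball(y,1))\) has finite mean length per unit volume.
\end{enumerate}
It is a \emph{pre-SIRSN} if it has properties \ref{p:route}--\ref{p:local}.
\end{defn}

Aldous suggested taking the routes to be minimum-time paths, or \emph{\(\Pi\)-geodesics}, along a Poisson process \(\Pi\) of lines whose speed-limits follow a power law of exponent \(\gamma\). Write \(T(x,y)\) for the minimum time (precise definitions are in Subsection \ref{sec:model}). Our purpose is to give a short proof of the main result of \citet{Kendall}.

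\begin{thm}[Kendall]\label{thm:main}
Suppose \(\gamma>d\geq2\).
\begin{itemize}
\item[(a)] \(T\) is a random metric on \(\Reals^d\). Almost surely every pair of points is joined by a \(\Pi\)-geodesic, and the family of \(\Pi\)-geodesics is equivariant in law under similarities.
\item[(b)] If \(d=2\) then the \(\Pi\)-geodesics form a pre-SIRSN.
\end{itemize}
\end{thm}

Kendall's proof of (a) uses an ergodic perpetuity to rule out explosion, weak compactness in a Sobolev space, two tree-indexed constructions of paths, and a separate approximation theory for measurability. His proof of (b) uses a structure theorem for encounters of geodesics with lines, a ``racetrack'' construction, and a configuration of lines which forces geodesics through given points. \citet{Kahn} made the tree construction quantitative and went on to prove the full SIRSN property in every dimension. \citet{Blanc} gives a streamlined account of the construction of the metric. \citet{BCK} obtain another proof of planar uniqueness from their theorem that geodesics do not pause \emph{en route}, which rests on confluence of geodesics. For recent work on the metric see \citet{BGH}.

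The results below are thus known, and our contribution lies in the proofs. Here is the plan, together with the sources of the ideas.

Section \ref{sec:paths} approximates the speed-limit from above by continuous functions. One lemma then supplies both measurability and the existence of minimizers. Section \ref{sec:connect} proves Theorem \ref{thm:main}(a). It uses Kendall's idea of trading one gap for a fast segment and two smaller gaps, in Kahn's uniform version. Thanks to the approximation this becomes an inequality between numbers, and no tree of paths has to be built.

Section \ref{sec:unique} proves planar uniqueness. Like Kendall, we vary the speed of one line. The resulting fact that competing geodesics use the same lines is also a step in Kahn's proof. We derive it from concavity, a device familiar in first-passage percolation \citep{HW}. It then suffices to study one line of one loop, for which we recast Kendall's ``cost index'' as a linear functional.

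Section \ref{sec:mean} bounds the length of a geodesic by a self-improving tail estimate, with no geometric construction and no decomposition into scales. Section \ref{sec:network} bounds the length of the network. It starts from Kahn's observation that long geodesics must use a few fast lines, but replaces his pigeon-hole argument by one application of Fubini's theorem. This completes the proof of Theorem \ref{thm:main}, and also gives properties \ref{p:weak} and \ref{p:full}.

Section \ref{sec:higher}, which is not needed for Theorem \ref{thm:main}, extends uniqueness to \(d\geq3\). Section \ref{sec:conclusion} sums up.

\subsection{Notation and a tool from Poisson theory}

Balls are closed and Euclidean, \(\origin\) is the origin, and \(\len\) is one-dimensional Hausdorff measure. The invariant measure \(\mu_d\) on un-sensed lines is obtained, up to a constant, by choosing a uniform direction and then using Lebesgue measure on the perpendicular hyperplane. It charges every non-empty open set of lines, and gives no mass to the lines through a given point.

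Beyond textbook analysis and probability we need only the \emph{Mecke formula} \citep[Chapter 4]{LastPenrose}. If \(\Pi\) is a Poisson process with diffuse \(\sigma\)-finite intensity \(\nu\), and \(f\geq0\) is measurable, then
\[
\mathbb E\sum_{\substack{p_1,\ldots,p_k\in\Pi\\ \text{distinct}}}f\bigl(p_1,\ldots,p_k,\Pi\setminus\{p_1,\ldots,p_k\}\bigr)
\;=\;\int\Expect{f(p_1,\ldots,p_k,\Pi)}\,\nu(\dd p_1)\cdots\nu(\dd p_k)\,.
\]

\subsection{The speed-marked line process}\label{sec:model}

Throughout, \(\gamma>d\geq2\). Let \(\Pi\) be the Poisson process of lines \(\ell\) marked by speeds \(v>0\), with intensity \((\gamma-1)v^{-\gamma}\,\dd v\,\mu_d(\dd\ell)\). For a constant \(\kappa=\kappa(d)\), the number of lines of speed at least \(v\) hitting a given ball of radius \(r\) has mean
\begin{equation}\label{eq:count}
\kappa\, r^{d-1}\,v^{-(\gamma-1)}\,.
\end{equation}
So almost surely all these numbers are finite, a property we call \emph{local finiteness}. Set
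\[
\alpha=\frac{d-1}{\gamma-1}\,,\qquad \beta=1-\alpha\in(0,1)\,.
\]
The law of \(\Pi\) is invariant under isometries. It is also invariant under \emph{scaling}, which multiplies lengths by \(r\), speeds by \(r^\alpha\), and hence times by \(r^\beta\).

Let \(V(x)\) be the greatest speed of a line through \(x\), or \(0\) if there is no such line. Let \(\overline V(r)\) be the maximum of \(V\) over \(\ball(\origin,r)\). A \emph{\(\Pi\)-path} of duration \(\tau\) is a Lipschitz map \(\xi:[0,\tau]\to\Reals^d\) with \(|\xi'(t)|\leq V(\xi(t))\) for almost all \(t\). We define \(T(x,y)\) as the infimum of the durations of \(\Pi\)-paths from \(x\) to \(y\). A \emph{\(\Pi\)-geodesic} is a \(\Pi\)-path attaining this infimum. Such a path satisfies \(T(\xi(s),\xi(t))=|s-t|\), and in particular is injective.

\section{\(\Pi\)-paths and continuous speed-limits}\label{sec:paths}

The mean number of lines with \(v>1+\dist(\origin,\ell)\) is at most \(\kappa(\gamma-1)\int_1^\infty v^{d-1-\gamma}\,\dd v<\infty\). So almost surely there is \(C_0\geq1\) with
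\begin{equation}\label{eq:growth}
V(x)\;\leq\; C_0+|x|\qquad\text{for all }x\,.
\end{equation}
The rest of this section applies to any locally finite pattern of distinct marked lines satisfying \eqref{eq:growth}.

Write \(L_\ell(\xi)=\int|\xi'(t)|\,\mathbf 1[\xi(t)\in\ell]\,\dd t\), and say that \(\xi\) \emph{uses} \(\ell\) if \(L_\ell(\xi)>0\).

\begin{lem}\label{lem:basic}
\begin{itemize}
\item[(i)] Let \(\xi\) be a \(\Pi\)-path. For almost all \(t\) with \(\xi'(t)\neq0\), the point \(\xi(t)\) lies on exactly one line of \(\Pi\). That line is parallel to \(\xi'(t)\) and is used by \(\xi\).
\item[(ii)] Suppose a \(\Pi\)-geodesic uses no line faster than \((\ell,w)\in\Pi\). Then between any two visits to \(\ell\) it runs straight along \(\ell\) at speed \(w\).
\end{itemize}
\end{lem}
\begin{proof}
(i) Off the lines, \(\xi'=0\) almost everywhere. For each of the countably many lines \(\ell\), the set \(\xi^{-1}(\ell)\) has only countably many isolated points. At its other points \(\xi'\) is parallel to \(\ell\) whenever it exists. Distinct lines through a point are not parallel, and on an unused line \(\xi'=0\) almost everywhere.

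(ii) By (i) the speed of the geodesic is at most \(w\), so any other motion would take longer.
\end{proof}

A rectifiable curve \(\Gamma\) can be run as a \(\Pi\)-path in time \(\int_\Gamma|\dd z|/V(z)\), if this is finite, and in no less time. Hence
\begin{equation}\label{eq:fpp}
T(x,y)\;=\;\inf_\Gamma\int_\Gamma\frac{|\dd z|}{V(z)}\,,
\end{equation}
where \(\Gamma\) ranges over rectifiable curves from \(x\) to \(y\). For \(n\geq1\), define \(T_n\) by the same formula with \(V\) replaced by
\[
V_n(x)\;=\;\max\Bigl\{\tfrac1n,\ \sup_{(\ell,v)\in\Pi}\bigl(v-n\dist(x,\ell)\bigr)\Bigr\}\,.
\]
By \eqref{eq:growth} we have \(v\leq C_0+|x|+\dist(x,\ell)\), so \(V_n(x)\leq C_0+|x|\). Thus \(V_n\) is finite, positive and \(n\)-Lipschitz. Moreover \(V_n\downarrow V\) pointwise. Indeed, for \(n\geq2\) a term of the supremum can exceed \(\eps>0\) only for the finitely many lines with \(v>\eps\) and \(\dist(x,\ell)\leq C_0+|x|\), and each term tends to \(-\infty\) unless \(x\in\ell\).

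So \(T_n\) is a metric with \(T_n\leq T\) and \(T_n(x,y)\leq n|x-y|\). It is measurable in \((\Pi,x,y)\), because continuity of \(V_n\) lets us restrict \(\Gamma\) to polygons with rational intermediate vertices.

\begin{lem}\label{lem:limit}
We have \(T_n\uparrow T\), so \(T\) is measurable. If \(T(x,y)<\infty\) then there is a \(\Pi\)-geodesic from \(x\) to \(y\).
\end{lem}
\begin{proof}
Suppose \(\tau=\lim T_n(x,y)\) is finite. It suffices to find a \(\Pi\)-path from \(x\) to \(y\) of duration \(\tau\). Choose Lipschitz paths \(\xi_n\) on \([0,\tau+1]\) with \(|\xi_n'|\leq V_n(\xi_n)\), which start at \(x\) and rest at \(y\) from time \(\tau+1/n\) onwards. Since \(|\xi_n'|\leq C_0+|\xi_n|\), Gronwall's inequality shows that they are uniformly bounded, hence uniformly Lipschitz. So a subsequence converges uniformly to a Lipschitz path \(\xi\) with \(\xi(0)=x\) and \(\xi(\tau)=y\). For \(k\leq n\) and \(s<t\),
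\[
|\xi_n(t)-\xi_n(s)|\;\leq\;\int_s^tV_k(\xi_n(u))\,\dd u\,.
\]
Let \(n\to\infty\) along the subsequence, and then let \(k\to\infty\). We obtain \(|\xi(t)-\xi(s)|\leq\int_s^tV(\xi(u))\,\dd u\), so \(|\xi'|\leq V(\xi)\) almost everywhere.
\end{proof}

\section{Travel times between all pairs of points}\label{sec:connect}

\begin{thm}\label{thm:diameter}
For each cube \(Q\) there is a random variable \(D(Q)\), determined by the lines hitting \(Q\), such that \(T(x,y)\leq D(Q)\) for all \(x,y\in Q\). All moments of \(D(Q)\) are finite. If \(Q\) has side \(r\) then \(D(Q)\) is distributed as \(r^\beta D([0,1]^d)\).
\end{thm}
\begin{proof}
By invariance we may take \(Q=[0,1]^d\). Fix an integer \(m\) with \(m^\beta>2\), and note that \(m>2\). Divide \(Q\) into \(m^d\) equal closed cubes, its \emph{children}, and iterate. Generation \(k\) then consists of \(m^{dk}\) cubes of side \(m^{-k}\). Let \(W_k\) be the largest \(w\) such that any two children (possibly equal) of any one cube of generation \(k\) are hit by a common line of speed at least \(w\).

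Fix \(n\), and let \(\Delta_k\) be the greatest \(T_n\)-diameter of a cube of generation \(k\). Given two points of such a cube, take a line of speed at least \(W_k\) which hits children containing them. Passing from one child to the other along this line gives
\[
\Delta_k\;\leq\;\frac{\sqrt d\,m^{-k}}{W_k}+2\Delta_{k+1}\,.
\]
Now \(2^k\Delta_k\leq n\sqrt d\,(2/m)^k\to0\). So iteration yields, for every \(j\geq0\),
\begin{equation}\label{eq:D}
2^j\Delta_j\;\leq\; D(Q)\;:=\;\sqrt d\,\sum_{k\geq0}\frac{(2/m)^k}{W_k}\,.
\end{equation}
The right-hand side does not involve \(n\). By Lemma \ref{lem:limit} the same bound holds for \(T\)-diameters.

The lines hitting two given children of \(Q\) include a non-empty open set, so they have \(\mu_d\)-measure at least some \(c>0\). Hence
\begin{equation}\label{eq:W}
\Prob{W_0<w}\;\leq\; m^{2d}\exp\bigl(-c\,w^{-(\gamma-1)}\bigr)\,,
\end{equation}
and all moments of \(1/W_0\) are finite. By scaling, \(1/W_k\) is the maximum of \(m^{dk}\) variables, each distributed as \(m^{k\alpha}/W_0\). Bounding the \(p\)-th power of the maximum by the sum of the \(p\)-th powers,
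\[
\|D(Q)\|_p\;\leq\;\sqrt d\;\|1/W_0\|_p\sum_{k\geq0}\bigl(2\,m^{d/p-\beta}\bigr)^k\,.
\]
This is finite for all large \(p\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Exhaust \(\Reals^d\) by cubes. Almost surely \(T\) is finite everywhere, so by Lemma \ref{lem:limit} it is always attained. In particular \(T(x,y)>0\) when \(x\neq y\). Reversal and concatenation of paths give symmetry and the triangle inequality. Equivariance is inherited from the invariance of \(\Pi\), since scaling multiplies all durations by the same factor.
\end{proof}

By \eqref{eq:D}, \(T\) is also continuous. So the union \(\{z:T(x,z)+T(z,y)=T(x,y)\}\) of the \(\Pi\)-geodesics from \(x\) to \(y\) is a random closed set, and the lengths considered below are random variables.

\section{\(\Pi\)-geodesics: uniqueness in the plane}\label{sec:unique}

Fix distinct points \(x\) and \(y\). The first two results hold in every dimension.

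\begin{lem}\label{lem:concave}
Almost surely, for each line \(\ell\) of \(\Pi\), all \(\Pi\)-geodesics \(\xi\) from \(x\) to \(y\) have the same value of \(L_\ell(\xi)\).
\end{lem}
\begin{proof}
For \((\ell,v)\in\Pi\) and \(s>0\), let \(F_\ell(s)\) be the value of \(T(x,y)\) when the speed of \(\ell\) is reset to \(1/s\). The other lines meet \(\ell\) in a countable set, which carries no length. So \eqref{eq:fpp} gives
\[
F_\ell(s)\;=\;\inf_\Gamma\Bigl(\int_{\Gamma\setminus\ell}\frac{|\dd z|}{V(z)}+s\,L_\ell(\Gamma)\Bigr)\,.
\]
Thus \(F_\ell\) is finite and concave, and each \(\Pi\)-geodesic \(\xi\) from \(x\) to \(y\) provides a supporting line at \(s=1/v\) with slope \(L_\ell(\xi)\). These slopes all agree if \(F_\ell\) is differentiable at \(1/v\).

Now \(F_\ell\) depends only on \(\ell\) and \(\Pi\setminus\{(\ell,v)\}\), and it is differentiable off a countable set. The speed intensity has no atoms. So by the Mecke formula the mean number of \((\ell,v)\in\Pi\) for which \(F_\ell\) is not differentiable at \(1/v\) is zero.
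\end{proof}

\begin{cor}\label{cor:loop}
Almost surely the following holds. If the \(\Pi\)-geodesic from \(x\) to \(y\) is not unique, then there are two such geodesics \(\xi,\eta\) and times \(t_1<t_2\) such that
\begin{itemize}
\item[(i)] \(\xi=\eta\) outside \((t_1,t_2)\), while \(\xi((t_1,t_2))\) is disjoint from the image of \(\eta\);
\item[(ii)] the arcs \(\xi|_{[t_1,t_2]}\) and \(\eta|_{[t_1,t_2]}\) use the same lines;
\item[(iii)] these arcs meet the fastest such line \(\ell\) in distinct segments \(I\) and \(J\) of equal positive length, which they traverse at full speed.
\end{itemize}
\end{cor}
\begin{proof}
Take distinct geodesics \(\xi,\eta\) and a component \((t_1,t_2)\) of \(\{t:\xi(t)\neq\eta(t)\}\). Redefine \(\eta\) to equal \(\xi\) outside this interval; it remains a geodesic. A geodesic from \(x\) can visit \(z\) only at time \(T(x,z)\), which gives (i). By Lemma \ref{lem:concave} the two arcs have equal length on every line, which gives (ii). A fastest used line exists by local finiteness, and (iii) follows from Lemma \ref{lem:basic}(ii). The segments are distinct by (i).
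\end{proof}

Now let \(d=2\), and call a point a \emph{crossing} if it lies on two lines of \(\Pi\). The next lemma is the part of \citet[Theorem 4.3]{Kendall} that we need.

\begin{lem}\label{lem:corner}
Suppose \(d=2\) and \(\delta>0\). If a \(\Pi\)-geodesic \(\xi\) runs along a line \(\ell\) of \(\Pi\) at full speed during \([t_0-\delta,t_0]\), and avoids \(\ell\) during \((t_0,t_0+\delta]\), then \(\xi(t_0)\) is a crossing.
\end{lem}
\begin{proof}
Choose coordinates and the unit of time so that \(t_0=0\), \(\xi(t)=(t,0)\) on \([-\delta,0]\), and the second coordinate of \(\xi\) is positive on \((0,\delta]\). Suppose that \(\origin\) is not a crossing. Then local finiteness gives \(V(\xi(t))\to0\) as \(t\downarrow0\). Decrease \(\delta\) so that \(V(\xi(t))\leq\frac13\) on \((0,\delta]\).

Let \(U\) be the set of full-speed velocity vectors, in both senses, of the lines met by \(\xi\) during \((0,\delta]\). Put
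\[
h\;=\;\sup_{u\in U}\frac{u_2}{1-u_1}\,.
\]
Since \(\xi\) moves away from \(\ell\), Lemma \ref{lem:basic}(i) shows that \(h>0\). By local finiteness the supremum is attained, say by the velocity \(u^*\) of the line \(\ell^*\). The linear functional \(\phi(z)=z_1+z_2/h\) satisfies \(\phi\leq1\) on \(U\), and \(\phi(1,0)=\phi(u^*)=1\). So \(\phi(\xi')\leq1\) almost everywhere on \((0,\delta]\). The inequality is strict near time \(0\), where the speed tends to zero. Hence \(\phi(\xi(t))<t\) on \((0,\delta]\).

Choose \(t\in(0,\delta]\) with \(\xi(t)\in\ell^*\), and write \(\xi(t)=(a,0)+b\,u^*\). Then \((a,0)\in\ell\cap\ell^*\), \(b>0\), and
\[
a+b\;=\;\phi(\xi(t))\;<\;t\,.
\]
Also \(|a|\leq|\xi(t)|+b|u^*|\leq(t+b)/3\leq(2t+|a|)/3\), so that \(|a|\leq t\leq\delta\). Starting from \(\xi(-\delta)\), we may therefore follow \(\ell\) for time \(\delta+a\) and then \(\ell^*\) for time \(b\). This reaches \(\xi(t)\) in time less than \(\delta+t\), which is impossible because \(\xi\) is a geodesic.
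\end{proof}

\begin{thm}\label{thm:unique}
Suppose \(d=2\). Almost surely the \(\Pi\)-geodesic from \(x\) to \(y\) is unique.
\end{thm}
\begin{proof}
Almost surely \(x\) and \(y\) lie on no line. Suppose that uniqueness fails, and use the notation of Corollary \ref{cor:loop}. We claim that all end-points of \(I\) and \(J\) are crossings. By symmetry and time-reversal it is enough to consider the last point \(z=\xi(t_0)\) of \(I\).

If \(t_0<t_2\) then Lemma \ref{lem:corner} applies directly. If \(t_0=t_2\) then \(J\) also ends at \(z\), so \(I\cup J\) is a neighbourhood of \(z\) in \(\ell\). Since \(z\neq y\), the geodesics \(\xi\) and \(\eta\) continue together beyond \(z\). Being injective, they then avoid \(I\cup J\), and Lemma \ref{lem:corner} applies again. This proves the claim.

So some line carries distinct segments \([a_1,a_2]\) and \([a_3,a_4]\), of equal positive length, whose end-points are crossings. We may suppose \(a_1<a_3\). Then \(a_1=a_2+a_3-a_4\) differs from the other end-points and is determined by them. The lines through a given point form a \(\mu_2\)-null set. Hence the Mecke formula, applied to the four or five lines involved, shows that almost surely no such configuration exists.
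\end{proof}

Planar \(\Pi\)-geodesics therefore have properties \ref{p:route} and \ref{p:invariance} of Definition \ref{def:SIRSN}. The next two sections use planarity only through Theorem \ref{thm:unique}, so we write them for general \(d\) under the hypothesis
\begin{equation}\tag{U}\label{eq:U}
\text{any two specified points are almost surely joined by only one \(\Pi\)-geodesic.}
\end{equation}

\section{\(\Pi\)-geodesics: moments of length}\label{sec:mean}

A path must reach its first fast line by means of slower lines, and these are independent of the fast ones. This leads to an estimate which improves itself.

\begin{lem}\label{lem:reach}
Let \(\rho=\inf\{r\geq1:\overline V(r)<r\}\). Every \(\Pi\)-path from \(\origin\) of duration at most \(1\) has length at most \(\rho\). Moreover there is a constant \(C\) such that \(\Prob{\rho>r}\leq C r^{-(\gamma-1)}\) for all \(r\geq1\).
\end{lem}
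\begin{proof}
If \(\overline V(r)<r\) then such a path cannot leave \(\ball(\origin,r)\), so its length is less than \(r\). This proves the first assertion.

Fix \(r\geq1\), and define \(\rho_r\) in the same way as \(\rho\), using only the lines slower than \(r\). Then \(\rho_r\leq\min\{\rho,r\}\). If no line of speed at least \(r\) hits \(\ball(\origin,\rho_r)\), then none hits a slightly larger ball, and so \(\rho=\rho_r\leq r\). The lines of speed at least \(r\) are independent of \(\rho_r\). Hence \eqref{eq:count} gives
\[
\Prob{\rho>r}\;\leq\;\kappa\,r^{-(\gamma-1)}g(r)\,,\qquad\text{where } g(r)=\Expect{\min\{\rho,r\}^{d-1}}\,.
\]
Consequently
\[
g(r)\;=\;1+(d-1)\int_1^ru^{d-2}\,\Prob{\rho>u}\,\dd u\;\leq\;1+\kappa(d-1)\int_1^ru^{d-1-\gamma}g(u)\,\dd u\,.
\]
Gronwall's inequality bounds \(g\) by \(\exp(\kappa(d-1)/(\gamma-d))\), and the lemma follows.
\end{proof}

\begin{thm}\label{thm:mean}
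Assume \eqref{eq:U}. The length \(L\) of the \(\Pi\)-geodesic between two specified points satisfies \(\Expect{L^p}<\infty\) for \(0<p<\gamma-1\).
\end{thm}
\begin{proof}
Take the points to be \(\origin\) and \(y\). Let \(0<\eps<1\) and \(r\geq1\). Apply Lemma \ref{lem:reach} after scaling lengths by \(r^\eps\), and hence times by \(r^{\eps\beta}\). This gives
\[
\Prob{L>r}\;\leq\;\Prob{T(\origin,y)>r^{\eps\beta}}+C\,r^{-(1-\eps)(\gamma-1)}\,.
\]
By Theorem \ref{thm:diameter} the first term decays faster than any power of \(r\). Now take \(\eps\) small.
\end{proof}

Since \(\gamma-1>1\), this establishes property \ref{p:mean}.

\section{The length of the geodesic network}\label{sec:network}

Write \(B_1=\ball(\origin,1)\), \(B_2=\ball(\origin,2)\) and \(D=D([-2,2]^d)\).

\begin{lem}[Double counting]\label{lem:count}
Let \(\mathcal G\) be a countable family of \(\Pi\)-geodesics, each of which is the only one between its end-points. Let \(\sigma\) be a finite Borel measure on \(\Reals^d\). Let \(E\) be the set of points of \(B_1\) which divide some member of \(\mathcal G\) into two closed arcs, each of \(\sigma\)-mass at least \(\frac12\). Then
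\[
\len(E)\;\leq\;4\,\sigma(\Reals^d)^2\,D\,\overline V(1)\,.
\]
\end{lem}
\begin{proof}
If some member of \(\mathcal G\) passes through both \(a\) and \(b\), let \(G_{ab}\) be its arc between them. Otherwise let \(G_{ab}\) be empty. The arc does not depend on the member chosen, since splicing in a different arc would contradict uniqueness. A geodesic takes time at most \(D\) between its first and last visits to \(B_1\), so \(\len(G_{ab}\cap B_1)\leq D\,\overline V(1)\).

For each \(z\in E\), the pairs \((a,b)\) with \(z\in G_{ab}\) have \(\sigma\otimes\sigma\)-measure at least \(\frac14\). The set \(\{(a,b,z):z\in G_{ab}\}\) is a countable union of compact sets, and \(\len\) is sigma-finite on the union of \(\mathcal G\). So Fubini's theorem gives
\[
\tfrac14\len(E)\;\leq\;\iint\len(G_{ab}\cap B_1)\,\sigma(\dd a)\,\sigma(\dd b)\;\leq\;\sigma(\Reals^d)^2\,D\,\overline V(1)\,.\qedhere
\]
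\end{proof}

\begin{thm}\label{thm:network}
Assume \eqref{eq:U}. Then the \(\Pi\)-geodesics have properties \ref{p:local}, \ref{p:weak} and \ref{p:full} of Definition \ref{def:SIRSN}.
\end{thm}
\begin{proof}
Let \(N\) be the number of lines of speed at least \(1/(2D)\) which hit \(B_2\). Let \(\sigma_0\) be length measure on the parts of these lines inside \(B_2\), so that its total mass is at most \(4N\). A geodesic which starts in \(B_1\) and is stopped on reaching \(\partial B_2\) has length at least \(1\) and duration at most \(D\). It covers length at most \(\frac12\) off the \(N\) lines. Since it is injective, it has \(\sigma_0\)-mass at least \(\frac12\).

Let \(\mathcal G\) consist of the geodesics between points of \(\Xi\). By \eqref{eq:U} and independence, almost surely each of them is unique. Form \(\sigma\) by adding to \(\sigma_0\) a unit atom at each point of \(\Xi\cap B_2\). From a point of \(B_1\), follow a member of \(\mathcal G\) in either direction. It either reaches \(\partial B_2\) or ends at an atom. So Lemma \ref{lem:count} gives
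\begin{equation}\label{eq:network}
\len\bigl(\mathcal N(\Xi)\cap B_1\bigr)\;\leq\;4\bigl(4N+\#(\Xi\cap B_2)\bigr)^2\,D\,\overline V(1)\;<\;\infty\,.
\end{equation}
Property \ref{p:local} follows by stationarity.

Next we show that this bound is integrable. Let \(N_j\) count the lines of speed at least \(1/(2j)\) hitting \(B_2\); it is Poisson with mean \(O(j^{\gamma-1})\). By Cauchy--Schwarz and Theorem \ref{thm:diameter},
\[
\Expect{N^p}\;\leq\;\sum_{j\geq1}\Expect{N_j^{2p}}^{1/2}\,\Prob{D\geq j-1}^{1/2}\;<\;\infty\qquad\text{for all }p\geq1\,.
\]
So every factor in \eqref{eq:network} other than \(\overline V(1)\) has all moments finite. By \eqref{eq:count}, \(\overline V(1)\) has a finite moment of some order exceeding \(1\). H\"older's inequality now gives property \ref{p:weak}.

Finally let \(\mathcal G\) consist of the geodesics between points of \(\bigcup_\lambda\Xi_\lambda\), and take \(\sigma=\sigma_0\). If a point of \(B_1\) is further than \(3\) from both ends of a geodesic, then both ends lie outside \(B_2\). So once balls of radius \(3\) about its end-points are removed from each route, the union of the routes has length at most \(64N^2D\,\overline V(1)\) in \(B_1\). This is integrable, and scaling by \(\frac13\) gives property \ref{p:full}.
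\end{proof}

Theorems \ref{thm:unique}, \ref{thm:mean} and \ref{thm:network} complete the proof of Theorem \ref{thm:main}(b).

\section{A supplement: uniqueness in higher dimensions}\label{sec:higher}

To obtain the theorem of \citet{Kahn} it remains only to prove \eqref{eq:U} for \(d\geq3\). We follow his strategy, which is to show that a geodesic leaving a line must use so many directions that a distant curve cannot meet all the lines involved. We do this by holding back most of the lines and then using them to make a short-cut.

Let \(K\) be an open set of directions with uniform probability at most \(\eps\). Split \(\Pi\) into the lines \(\Pi'\) with direction in \(K\) and the remaining lines \(\Pi''\). These processes are independent, and each is invariant under translation and scaling. We use primes for the quantities they define.

For small \(\eps\), the proof of Theorem \ref{thm:diameter} applies to \(\Pi''\) and axis-parallel cubes, with \(c/2\) in place of \(c\) in \eqref{eq:W}. So there is a constant \(M\), not depending on \(K\), such that
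\begin{equation}\label{eq:half}
\Prob{D''(z+[-r,r]^d)<Mr^\beta}\;\geq\;\tfrac12\qquad\text{for all }z\in\Reals^d,\ r>0\,.
\end{equation}
Having fixed \(M\), decrease \(\eps\) so that \(\eps\kappa4^{d-1}M^{\gamma-1}\leq\frac12\).

\begin{lem}\label{lem:slow}
Suppose \(d\geq3\). Almost surely, for every line \(\ell\) of \(\Pi'\) and every \(z\in\ell\), there are infinitely many \(k\geq1\) such that no other line of \(\Pi'\) of speed at least \(2^{-k\alpha}/M\) hits \(\ball(z,2^{-k})\).
\end{lem}
\begin{proof}
Fix \(j\). Call \(z\) \emph{bad} if, for every \(k\geq j\), some line of \(\Pi'\) of speed at least \(2^{-k\alpha}/M\) hits \(\ball(z,2^{-k})\). By the Mecke formula it suffices to show that a fixed unit segment almost surely contains no bad point.

Say that a line \emph{serves} \(k\) at \(z\) if it has speed at least \(2^{-k\alpha}/M\) and hits \(\ball(z,2^{1-k})\). The integers served by one line form an interval. Suppose that \(j,\ldots,n-1\) are all served at a fixed \(z\) by lines of \(\Pi'\). A greedy choice gives \(j=k_0<\cdots<k_q=n\) and \(q\) distinct lines, the \(i\)-th of which serves \(k_{i-1},\ldots,k_i-1\). By \eqref{eq:count}, the mean number of candidates for the \(i\)-th line is at most
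\[
\eps\kappa\,2^{(2-k_i)(d-1)}\,2^{k_{i-1}(d-1)}M^{\gamma-1}\;\leq\;\tfrac12\,4^{-(k_i-k_{i-1})}\,,
\]
because \(d\geq3\). By the Mecke formula, the event that \(j,\ldots,n-1\) are all served at \(z\) has probability at most
\[
4^{-(n-j)}\sum_{q\geq1}\binom{n-j-1}{q-1}2^{-q}\;\leq\;(3/8)^{n-j}\,.
\]
If the segment contains a bad point, then this event occurs at one of \(2^n\) equally spaced points of the segment. Finally \(2^n(3/8)^{n-j}\to0\).
\end{proof}

Call a point of a line \emph{rational} if it lies at rational distance from the point of that line nearest to \(\origin\).

\begin{lem}\label{lem:strict}
Suppose \(d\geq3\). Almost surely \(T(a,b)<T'(a,b)\) whenever \(a\) is a rational point of a line \(\ell\) of \(\Pi'\) and \(b\notin\ell\) is a rational point of another line of \(\Pi'\).
\end{lem}
\begin{proof}
Condition on \(\Pi'\), and fix one of the countably many pairs \(a,b\). We may suppose \(T'(a,b)<\infty\). By Lemma \ref{lem:limit} there is a \(\Pi'\)-geodesic from \(a\) to \(b\); let \(z\) be its last point on \(\ell\). Lemma \ref{lem:slow} gives a sequence of radii \(r\downarrow0\) for which this geodesic, on leaving \(z\), needs time at least \(Mr^\beta\) to reach \(\partial\ball(z,r)\).

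Consider the event that \(D''(z+[-r,r]^d)<Mr^\beta\) for infinitely many of these \(r\). By \eqref{eq:half} it has probability at least \(\frac12\). For each \(\delta>0\) it is determined by the lines of \(\Pi''\) within distance \(\delta\) of \(z\), and almost surely none of those passes through \(z\). So Kolmogorov's zero--one law gives it probability \(1\). On this event \(\Pi''\) provides a short-cut.
\end{proof}

\begin{thm}[Kahn]\label{thm:higher}
Suppose \(d\geq3\). Then \eqref{eq:U} holds, and so the \(\Pi\)-geodesics form a SIRSN.
\end{thm}
\begin{proof}
Fix a countable base for the space of directions. Almost surely Lemma \ref{lem:strict} holds simultaneously for all finite unions \(K\) of basic sets with probability at most \(\eps\).

Suppose that uniqueness fails, and use the notation of Corollary \ref{cor:loop}. Since \(I\neq J\), the points \(\xi(t_1)\) and \(\xi(t_2)\) cannot both lie on \(\ell\). Reversing time if necessary, the last point \(z\) of \(I\) is therefore reached before time \(t_2\), and so is not on \(\eta\). The directions from \(z\) to the points of \(\eta\) trace a Lipschitz curve in a manifold of dimension \(d-1\geq2\). They form a compact null set, which lies in one of the sets \(K\). By compactness, every line which hits \(\eta\) and passes close enough to \(z\) has direction in \(K\).

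By Corollary \ref{cor:loop}(ii), a sufficiently short arc of \(\xi\) around \(z\) then uses only lines of \(\Pi'\), and so is a \(\Pi'\)-path. Before \(z\) this arc contains a rational point \(a\) of \(\ell\). After \(z\) it contains a segment of another line of \(\Pi'\), by Lemma \ref{lem:basic}(ii), and hence a rational point \(b\notin\ell\). Then \(T(a,b)=T'(a,b)\), contrary to Lemma \ref{lem:strict}. This proves \eqref{eq:U}, and Theorems \ref{thm:mean} and \ref{thm:network} give the rest.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For the whole range \(\gamma>d\geq2\) we have proved that:
\begin{enumerate}
\item minimum travel time is a random geodesic metric on \(\Reals^d\) (Sections \ref{sec:paths} and \ref{sec:connect});
\item in the plane its geodesics form a pre-SIRSN, and indeed a SIRSN (Sections \ref{sec:unique}--\ref{sec:network});
\item the same is true when \(d\geq3\) (Section \ref{sec:higher}).
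\end{enumerate}
The proofs need very little information about the shape of geodesics. In particular we have neither used nor reproved the further results of \citet{Kendall} on sequential approximation, coalescence and geodesics to infinity.

Lemma \ref{lem:count} makes no use of lines. Its measure \(\sigma\) acts as a fractional version of the transit nodes of \citet{Bast}, so the lemma may be useful for other candidate SIRSNs in which such a measure is easier to find than a finite set of nodes.

\end{document}
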